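# Slow Spreading Certifies Anderson Localization: The Mobility Edge of Ultracold Atoms without Scaling Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expansion experiments recognize Anderson localization from the slow growth of an atomic cloud. A recent experiment located the three-dimensional mobility edge in laser speckle at the energy where the squared cloud size grows as $t^{2/3}$. That inference takes its exponent from scaling theory and treats the cloud as monochromatic and untrapped. Here we prove a criterion that needs none of these inputs. It holds for every non-negative potential, hence for each realization of a speckle, with probability one over an arbitrarily weak stray field. We show that a cloud whose mean square size is $O(t^\kappa)$ with $\kappa<2/3$ consists entirely of bound states. More generally, the population inside a radius $t^\beta$, $\beta<1/3$, converges to the exact localized fraction whenever this moving boundary sweeps a finite total population. This gives an estimator that converges to the mobility edge for a known energy distribution of any width. In a transverse trap the threshold becomes ballistic, so that neither diffusive nor critical spreading can last indefinitely. The results are long-time theorems, and we report no new measurement.

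---

Anderson discovered that disorder can bind a quantum particle [1], and scaling theory predicts that in three dimensions (3D) bound and extended states are separated by a mobility edge $E_c$ [2]. The first cold-atom studies of this transition inferred $E_c$ from clouds with broad energy distributions [3–5]. Yu *et al.* [6] recently narrowed the distribution to 14 Hz by radio-frequency (rf) loading. They fitted the squared cloud size to $t^\kappa$ and identified $E_c$ by the condition $\kappa=2/3$. At a disorder amplitude of 416 Hz they found $E_c/h=237(12)$ Hz, in agreement with numerics [7]. Banon *et al.* [8] then described the density profiles with the self-consistent theory of localization.

This determination has three theoretical inputs. The value $2/3$ comes from the scaling hypothesis [2,9]. The cloud is treated as having a single energy, although it has rf side lobes and a thermal tail. Finally, the transverse trap created by magnetic levitation is neglected, and its role is left open in Refs. [6,8].

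Rigorous results do not close this gap. The Guarneri–Combes–Last bound gives spreading at least as fast as $t^{\alpha/d}$ in dimension $d$ when the energy distribution has an $\alpha$-continuous component [10]. Kiselev and Last sharpened it using the growth of generalized eigenfunctions [11]. In both cases slow spreading limits $\alpha$ but does not produce bound states. Germinet and Klein proved that a transport exponent below $1/(2d)$ implies localization [12], which in 3D means $\kappa<1/3$. They use disorder-averaged moments of high order and need independence between distant regions, which a band-limited speckle lacks. Recently announced proofs of extended states and of diffusion also concern independent lattice disorder [13,14].

Here we show that the threshold $\kappa=2/3$ follows from the Schrödinger equation, with no scaling hypothesis and no assumption on the statistics of the potential. We then derive an estimator of $E_c$ that is not limited by the energy width, and we obtain an exact constraint on transport in the trap.

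## Theoretical scheme

We set $\hbar=1$ and consider non-interacting atoms with Hamiltonian

$$H=H_0+U,\qquad H_0=\frac{\mathbf p^2}{2m}+V(\mathbf r)+\frac12m\omega^2(x^2+y^2).\tag{1}$$

The potential $V\ge0$ is any locally bounded function, for instance one realization of a repulsive speckle. We treat two geometries together:

- In the *free* geometry, $\omega=0$, we put $d=3$ and $\varrho=|\mathbf r|$.
- In the *trapped* geometry, $\omega>0$, we put $d=1$ and $\varrho=|z|$.

The term $U$ is a stray field,

$$U(\mathbf r)=U_0\,e^{-|\mathbf r|^2/b^2}\Big[s_1+\sum_{j\ge2}2^{-j}s_j\cos(\mathbf q_j\cdot\mathbf r+\varphi_j)\Big].\tag{2}$$

The pairs $(\mathbf q_j,\varphi_j)$ are fixed and dense in $\{|\mathbf q|<q_0\}\times[0,2\pi]$. The $s_j$ are uniform on $[-1,1]$ and independent of each other and of $V$. The constants $U_0,b,q_0>0$ are arbitrary, so $U$ can be as weak and as smooth as desired. It leaves the absolutely continuous spectrum unchanged (see Methods).

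The stray field serves only to exclude fine-tuned resonances. Some such condition is needed in a statement about arbitrary potentials: on a lattice, exceptional values of one site energy can give continuous spectrum with merely logarithmic spreading [15].

The cloud is $\psi(t)=e^{-iHt}\psi$, with $\|\psi\|=1$. Weak rf loading from a condensate $\phi$ gives $\psi\propto F(H-E_{\rm f})\phi$, where $F$ is the Fourier transform of the pulse and $E_{\rm f}$ the target energy [6,8]. Our theorem allows any $\psi$. With $P$ the spectral projections of $H$, the energy distribution and the localized fraction are

$$\mu(Z)=\|P(Z)\psi\|^2,\qquad f_{\rm loc}=\sum_E\mu(\{E\}).$$

Thus $f_{\rm loc}$ is the weight on square-integrable eigenstates. If $f_{\rm loc}=1$, all but an arbitrarily small fraction of the atoms stay in a fixed ball at all times.

Our observables are two atom counts. In a fixed unit of time let $T_k=2^k$, and choose increasing radii $R_k\to\infty$ such that

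$$\sum_k\frac{R_{k+1}^{\,d}\ln^2(e+R_{k+1})}{T_k}<\infty.\tag{3}$$

Any $R_k\propto T_k^\beta$ with $0<\beta<1/d$ qualifies. We average over time with the normalized kernel $K_T(t)=2T\sin^2(t/2T)/(\pi t^2)$ and define

$$N_k=\int dt\,K_{T_k}(t)\int_{\varrho<R_k}|\psi(t)|^2,\qquad S_k=\int dt\,K_{T_k}(t)\int_{R_k\le\varrho<R_{k+1}}|\psi(t)|^2.\tag{4}$$

Here $N_k$ is the core population, and $S_k$ is the population of the shell that the boundary sweeps next. For a symmetric pulse and a real $\phi$, with time counted from the pulse centre, $\psi$ is real. The density is then even in $t$, so only positive times are needed.

## Direct criterion for 3D Anderson localization

**Theorem.** *Fix $V$ and $\omega$. With probability one over the stray field, for every initial state and all radii obeying Eq. (3),*

$$\sum_kS_k<\infty\quad\Longrightarrow\quad\lim_{k\to\infty}N_k=f_{\rm loc}.\tag{5}$$

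The hypothesis refers only to density profiles. The theorem also applies to mixed states and to profiles averaged over the speckle and the stray field. Indeed, a finite averaged sum is finite for almost every member of the ensemble, and $0\le N_k\le1$ allows the limit to be averaged.

The mechanism is a rigorous form of Thouless's comparison between level spacing and escape time [16]. A time $T\gg R^d$ resolves the levels of a region of size $R$. We prove that an energy window of width $1/T$ then holds at most one mode with appreciable weight in that region. Later evolution can change the amplitude of this mode, but not its shape. A finite swept population makes the shape normalizable, so either it belongs to a bound state or its amplitude tends to zero.

**Corollary 1.** *With probability one, any cloud satisfying $\int\varrho^p|\psi(t)|^2\le C(1+|t|)^{p\gamma}$ for some $p>0$ and some $\gamma<1/d$ has $f_{\rm loc}=1$.*

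In the free geometry, the case $p=2$ reads

$$\langle\mathbf r^2(t)\rangle=O(|t|^\kappa),\quad\kappa<\tfrac23\quad\Longrightarrow\quad\text{all atoms occupy bound states.}\tag{6}$$

Hence any weight on continuous spectrum, even of fractal dimension zero, forces spreading at least as fast as $t^{1/3-o(1)}$ along a sequence of times. Along that sequence, the exponent $\alpha/d$ of Ref. [10] is replaced by $1/d$. Compared with Ref. [12], the threshold is doubled, any single moment suffices, and $V$ need not be random. Our conclusion, pure point spectrum, is weaker than the strong dynamical localization obtained there.

It also follows that self-similar spreading with a finite moment and $0<\kappa<2/3$ is impossible. Such a cloud would satisfy Corollary 1 and yet leave every fixed ball. The small residual exponent seen below the edge in Ref. [6] therefore cannot be such a long-time law for non-interacting atoms.

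In the trapped geometry the threshold changes:

$$\langle z^2(t)\rangle=O(|t|^\kappa),\quad\kappa<2\quad\Longrightarrow\quad f_{\rm loc}=1.\tag{7}$$

This covers every $\omega>0$ and all energies, with no truncation of the transverse modes. Thouless argued that sufficiently long disordered wires do not conduct [17]. Equation (7) shows that, whatever $V$ is, a trapped cloud cannot keep spreading self-similarly with $\kappa=1$ or $\kappa=2/3$.

The threshold in Eq. (7) is optimal, since $V=0$ gives continuous spectrum with $\langle z^2\rangle=O(t^2)$. The threshold in Eq. (6) is the value that scaling theory predicts at the edge. State counting alone cannot improve it, as a lattice example shows. Hopping along a 3D Hilbert curve has absolutely continuous spectrum, while $n$ steps cover a distance of only $O(n^{1/3})$.

## Determination of the mobility edge

The crossing $\kappa=2/3$ has no long-time limit at fixed pulse duration. For a finite pulse, $F$ is an entire function and has only isolated zeros. If $\phi$ overlaps a bound state, that state is therefore populated for all but countably many $E_{\rm f}$, including values far above $E_c$. The time-averaged central density then stays bounded below (see Methods). The cloud size of Ref. [6], which is the inverse central density, cannot keep growing as a power of time. Related effects of energy broadening were analysed within scaling theory in Ref. [18].

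Equation (5) turns the energy width into a means of measurement. Let $\mathcal D(E)=\mu((-\infty,E])$. For rf loading this is the normalized integral of the spectral function multiplied by $|F|^2$ [6], with a thermal contribution where needed [8].

**Corollary 2.** *Suppose that $H$ has a mobility edge $E_c$, with only bound states below it and none above it, and that $\mathcal D$ is strictly increasing near $E_c$. Under the hypotheses of the theorem,*

$$\hat E_k=\inf\{E:\mathcal D(E)\ge N_k\}\;\longrightarrow\;E_c.\tag{8}$$

The protocol is to load a cloud that straddles the edge, count the atoms inside a boundary $R\propto t^\beta$ with $\beta<1/3$, and read $E_c$ from the known energy distribution. No critical exponent, profile shape or fitting function enters, and the limit is the same for all admissible $\beta$. Fast atoms are allowed, because Eq. (5) puts no bound on moments. Scaling theory, which the proof does not use, suggests that $S_k$ decays as a power of $T_k$, so that the hypothesis should hold at an ordinary Anderson transition.

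The idea of using a localized fraction is due to Refs. [4,5]. The RAGE theorem [19] justifies it when time tends to infinity first and the radius afterwards. Equation (5) gives a condition on the observed profiles under which the two limits can be taken together, whatever the nature of the continuous spectrum.

## Discussion and outlook

Equations (5)–(8) remove the scaling hypothesis and the single-energy approximation from the identification of localized states and of the mobility edge. They also show that critical and diffusive spreading in a trap must be transient.

Several limitations remain. First, the results give no convergence rate, and finite data can support the hypothesis of Eq. (5) but cannot prove it. We therefore do not revise the value 237(12) Hz. Second, the criterion uses atom counts or moments, and the central density alone does not suffice. Third, we do not prove that speckle has an extended phase, and we neglect interactions.

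Equation (7) does not contradict Ref. [6]. A heuristic estimate of the time at which the trap matters is $h\rho L_\perp^3$, with $\rho$ the density of states per unit volume. The free value at 240 Hz, $h\rho\approx9\times10^{-4}\ {\rm s}/\mu{\rm m}^3$, and a transverse extent $L_\perp\approx35\ \mu$m give about 40 s. The experiment lasted 5 s. Much longer runs would require a weaker trap to remain three-dimensional.

Finally, we do not know whether Eq. (5) holds for speckle with $U=0$. A weaker statement does hold, with the rf frequency taking the role of the random parameter. A weak pulse rising as $e^{t/T_k}$ and stopped at $t=0$ prepares $\Psi_k\propto(H_0-E_{\rm f}-i/T_k)^{-1}\phi$.

**Proposition.** *For every $V$ and almost every $E_{\rm f}$, if the normalized clouds $\Psi_k$ have a $p$th moment $O(T_k^{p\gamma})$ with $p>0$ and $\gamma<1/d$, then they converge in norm to a fixed state.*

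The same threshold thus applies to the bare speckle. Removing the stray field from the theorem itself, and finding convergence rates, are natural next steps.

## Methods

*Notation and quoted results —* Let

$$w=\frac{(1+\varrho)^{-d/2}}{\ln(e+\varrho)},\qquad u=\frac{U}{w^2},\qquad B(\zeta)=w(H_0-\zeta)^{-1}w.$$

We write $w(R)$ for the value at $\varrho=R$. The function $u$ is bounded, and depends on $s=(s_j)$ continuously in the supremum norm for the product topology. Besides the scalar product $\langle f,g\rangle$, we use the bilinear form $(f,g)=\int fg$. Since $H_0$ is real, $(Bf,g)=(f,Bg)$. We quote two results.

**(A)** Birman–Entina theorem [20]. If $A$ is self-adjoint and $X$ is Hilbert–Schmidt, then $X(A-E-i\epsilon)^{-1}X^\dagger$ converges in norm as $\epsilon\downarrow0$, for Lebesgue-almost every $E$.

**(B)** Spectral averaging [21,22]. If $W\ge0$ is bounded and $P_\lambda$ are the spectral projections of $A+\lambda W$, then $\int d\lambda\,\|P_\lambda(Z)W^{1/2}f\|^2\le|Z|\,\|f\|^2$ for every Borel set $Z$.

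*Boundary values of the Green function —* By the Feynman–Kac formula and $V\ge0$, the heat kernel of $H_0$ is bounded by the kernel for $V=0$. The diagonal of the latter is constant in the free geometry. In the trapped geometry it is Gaussian in $x,y$ and independent of $z$. In both cases its product with $w^2$ is integrable, so $we^{-H_0}$ is Hilbert–Schmidt.

Consequently $wP_0((-\infty,M])$ is Hilbert–Schmidt for every $M$, where $P_0$ refers to $H_0$. The same holds for $H$, because $U$ is bounded. In particular $P(I)UP_0(I)$ is trace class for bounded intervals $I$. Since $H$ and $H_0$ have the same domain, Birman's theorem [20] shows that their absolutely continuous parts are unitarily equivalent.

Split $B(\zeta)$ into the contributions of energies below and above $M$. The first is compact and is covered by (A). The second is analytic for ${\rm Re}\,\zeta<M$, and its norm tends to zero as $M\to\infty$. Thus $B(\zeta)$ is compact, and for almost every $E$ the norm limit $B(E)=\lim_{\epsilon\downarrow0}B(E+i\epsilon)$ exists and is compact. At such an energy, for small $\epsilon$,

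$$\|w(H_0-E\mp i\epsilon)^{-1}\|^2=\frac{\|{\rm Im}\,B(E+i\epsilon)\|}{\epsilon}\le\frac{C_E}{\epsilon}.\tag{9}$$

*Removal of degeneracies —* Call $E$ *regular* if $B(E)$ exists and $\dim\ker[1+B(E)u]\le1$. The next step is in the spirit of the simplicity theorems of Refs. [23,24]. It uses the von Neumann–Wigner observation that a degeneracy imposes at least two conditions.

**Lemma 1.** *With probability one, the spectral projection of $H$ onto the non-regular energies vanishes.*

*Proof.* Fix $E$ such that $B=B(E)$ exists, and put $A(s)=1+Bu$. Suppose that $A^\circ=A(s^\circ)$ has a kernel with basis $f_1,\dots,f_r$, where $r\ge2$. Set $g_a=u^\circ f_a$. Then $Bg_a=-f_a$, and for every $f$,

$$(g_a,A^\circ f)=(u^\circ f_a,f)+(Bg_a,u^\circ f)=0.$$

Let $Y$ be a closed complement of the kernel, and let $\Pi$ project onto the closed range of $A^\circ$. For $s$ near $s^\circ$, the operator $\Pi A(s)$ maps $Y$ invertibly onto that range. The kernel of $\Pi A(s)$ therefore has the basis

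$$f_b(s)=f_b-[\Pi A(s)|_Y]^{-1}\Pi A(s)f_b.$$

If $\dim\ker A(s)=r$, the kernels of $A(s)$ and $\Pi A(s)$ coincide. In that case all the functions $M_{ab}(s)=(g_a,A(s)f_b(s))$ vanish. These functions are analytic in $u$. With $u_j=\partial u/\partial s_j$, their derivatives are

$$\partial_jM_{ab}(s^\circ)=(g_a,Bu_jf_b)=-\int u_jf_af_b.\tag{10}$$

At least two of $f_1^2$, $f_1f_2$, $f_2^2$ are linearly independent. Otherwise $f_1f_2=cf_1^2$ and $f_2^2=c'f_1^2$ for constants $c,c'$, which forces $f_2=cf_1$.

Moreover, an integrable function $g$ with $\int u_jg=0$ for all $j\ge2$ must vanish. Indeed, the Fourier transform of $e^{-|\mathbf r|^2/b^2}g/w^2$ is entire and is zero for $|\mathbf q|<q_0$. By Eq. (10), two entries of $M$ therefore have a nonzero Jacobian with respect to some pair $(s_j,s_l)$ with $j,l\ge2$. This remains true in a neighbourhood of $s^\circ$.

Fix all coordinates except $s_1,s_j,s_l$. By the implicit function theorem, the zeros of $M$ in this neighbourhood lie on countably many analytic curves parametrized by $s_1$. Their projections onto the $(s_j,s_l)$ plane have zero area. For each $r\ge2$, countably many such neighbourhoods cover the set where the kernel has dimension $r$. By Fubini's theorem, for almost every $s'=(s_2,s_3,\dots)$, no $s_1\in[-1,1]$ gives a kernel of dimension two or more.

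The condition that such an $s_1$ exists is closed in $(B,s')$, hence measurable in $(E,s')$. A second use of Fubini's theorem shows that, for almost every $s'$, there is a Lebesgue-null set $Z(s')$ outside which every energy is regular for every $s_1$.

Now apply (B) with $\lambda=s_1$ and $W=U_0e^{-|\mathbf r|^2/b^2}$, for a countable dense set of vectors $f$. Since $W^{1/2}$ has dense range, $P(Z(s'))=0$ for almost every $s_1$. ∎

From now on we fix a stray field for which Lemma 1 holds. This choice does not depend on $\psi$ or on the radii.

*One confined mode per energy window —*

**Lemma 2.** *Let $E$ be regular, and let $\eta$ be a vector orthogonal to no nonzero element of $\ker[1+B(E)u]$. There is a constant $C$ such that, for all small $\epsilon$, every $v$ with energies in $[E-\epsilon,E+\epsilon]$ and $\langle\eta,wv\rangle=0$ satisfies*

$$\|wv\|^2\le C\epsilon\|v\|^2.\tag{11}$$

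*Proof.* Put $\zeta=E+i\epsilon$. From $(H_0-\zeta)v=(H-\zeta)v-wuwv$ we obtain

$$[1+B(\zeta)u]\,wv=w(H_0-\zeta)^{-1}(H-\zeta)v.$$

Since $\|(H-\zeta)v\|^2\le2\epsilon^2\|v\|^2$, Eq. (9) bounds the squared norm of the right side by $2C_E\epsilon\|v\|^2$. The Fredholm operator $1+B(E)u$ is injective on $\eta^\perp$, so it is bounded below there. By norm convergence, $1+B(\zeta)u$ is bounded below on $\eta^\perp$ uniformly for small $\epsilon$. ∎

*From time averages to energy windows —* The Fourier transform in $E$ of $P([E,E+\epsilon))\psi$ equals $\psi(t)$ times a scalar of modulus $2|\sin(\epsilon t/2)/t|$. For any bounded operator $X$, Plancherel's identity gives

$$\frac1\epsilon\int dE\,\|XP([E,E+\epsilon))\psi\|^2=\int dt\,K_{1/\epsilon}(t)\,\|X\psi(t)\|^2.\tag{12}$$

Put $\epsilon_k=1/T_k$. For $a\in[0,1)$, cut the energy axis into half-open intervals at the points $a+\epsilon_k\mathbb Z$. These partitions are nested. Let $I_k(E)$ be the interval containing $E$. For $\mu$-almost every $E$ define

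$$e_k=\frac{P(I_k)\psi}{\sqrt{\mu(I_k)}},\qquad c_k(E)=\|1_{\varrho<R_k}e_k\|^2,\qquad h_k(E)=\|1_{R_k\le\varrho<R_{k+1}}e_k\|^2.$$

Equation (12) then becomes

$$N_k=\int_0^1da\int c_k\,d\mu,\qquad S_k=\int_0^1da\int h_k\,d\mu.\tag{13}$$

*Proof of the theorem —* If $\sum_kS_k<\infty$, then for almost every $a$ we have $\sum_kh_k(E)<\infty$ for $\mu$-almost every $E$. Fix such an $a$. We show that $c_k\to1$ on the atoms of $\mu$, and that $c_k\to0$ at $\mu$-almost every other energy. Equation (5) then follows from Eq. (13) by dominated convergence.

If $\mu(\{E\})>0$, then $e_k$ converges in norm to an eigenfunction, so $c_k(E)\to1$. The remaining eigenvalues of $H$ form a countable $\mu$-null set. We may thus assume that $E$ is not an eigenvalue and, by Lemma 1, that it is regular.

We first choose the vector $\eta$ of Lemma 2. Let $\mathcal Y$ be a countable dense subset of $L^2$ that is closed under addition. For $\eta\in\mathcal Y$, the complex measure $Z\mapsto\langle\eta,wP(Z)\psi\rangle$ is absolutely continuous with respect to $\mu$. The martingale convergence theorem gives, for $\mu$-almost every $E$,

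$$\frac{\langle\eta,wP(I_k)\psi\rangle}{\mu(I_k)}\longrightarrow D_\eta(E),\tag{14}$$

where $D_\eta$ is its density. On the set $Z$ where all the $D_\eta$ vanish we have $wP(Z)\psi=0$, and hence $\mu(Z)=0$.

At almost every $E$, therefore, some $\eta_1\in\mathcal Y$ has $D_{\eta_1}(E)\ne0$. If $\ker[1+B(E)u]$ is trivial, take $\eta=\eta_1$. Otherwise it is one-dimensional, and some $\eta_2\in\mathcal Y$ is not orthogonal to it. By additivity, at least one of $\eta_1$, $\eta_2$ and $\eta_1+\eta_2$ has both properties, and we call it $\eta$.

For $l>k$, set $\theta_{kl}=\langle\eta,we_l\rangle/\langle\eta,we_k\rangle$. Equation (14) gives

$$\theta_{kl}=\sqrt{\frac{\mu(I_l)}{\mu(I_k)}}\,[1+o(1)]$$

as $k\to\infty$, uniformly in $l>k$. Thus $|\theta_{kl}|\le2$ for all $l>k\ge k_0(E)$.

The vector $v=e_l-\theta_{kl}e_k$ has energies within $\epsilon_k$ of $E$. It satisfies $\|v\|\le3$ and $\langle\eta,wv\rangle=0$. After increasing $k_0$, Lemma 2 yields

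$$\|w(e_l-\theta_{kl}e_k)\|^2\le9C\epsilon_k.\tag{15}$$

This is the freezing of the shape described in the main text. Since $w$ decreases with $\varrho$, it implies

$$\|1_{R_k\le\varrho<R_{k+1}}e_l\|^2\le8h_k(E)+\frac{18C\epsilon_k}{w(R_{k+1})^2}.$$

Summing over $n\le k<l$, with $n\ge k_0$, we find

$$c_l(E)\le\|1_{\varrho<R_n}e_l\|^2+\sum_{k\ge n}\Big[8h_k(E)+\frac{18C\epsilon_k}{w(R_{k+1})^2}\Big].\tag{16}$$

Because $E$ is not an eigenvalue, $P(I_l)\to0$ strongly. The operator $1_{\varrho<R_n}P(I_0)$ is compact, so $\|1_{\varrho<R_n}P(I_l)\|\to0$. The first term of Eq. (16) therefore vanishes as $l\to\infty$ at fixed $n$. The second is the tail of a convergent series, by Eq. (3) and $\sum_kh_k(E)<\infty$. Letting $n\to\infty$ gives $c_l(E)\to0$. ∎

*Proofs of the corollaries —* For Corollary 1 we may take $\gamma\ge0$ and, by Jensen's inequality, $p\le1/2$. Then $p\gamma<1$, so $\int K_T(t)(1+|t|)^{p\gamma}dt=O(T^{p\gamma})$. Choose $R_k=T_k^\beta$ with $\gamma<\beta<1/d$. Markov's inequality gives

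$$S_k\le1-N_k=O\big(T_k^{-p(\beta-\gamma)}\big).$$

Thus $\sum_kS_k<\infty$, and $f_{\rm loc}=\lim N_k=1$.

For Corollary 2, the definition of the edge gives $f_{\rm loc}=\mathcal D(E_c)$. For each small $\delta>0$, the theorem and strict monotonicity give $\mathcal D(E_c-\delta)<N_k<\mathcal D(E_c+\delta)$ for large $k$. Hence $|\hat E_k-E_c|\le\delta$. ∎

*Saturation of the central density —* Let $E_n$ be a populated eigenvalue, and let $X$ be the indicator function of the central pixel. On the left side of Eq. (12), keep only the windows that contain $E_n$. As $\epsilon\to0$, the time-averaged population of the pixel has a lower limit of at least $\|XP(\{E_n\})\psi\|^2$. This is positive, because an eigenfunction cannot vanish on an open set [25].

*Proof of the proposition —* Take $E_{\rm f}$ at which Eq. (9) holds, and put $\Psi_k=(H_0-E_{\rm f}-i\epsilon_k)^{-1}\phi$. The resolvent identity gives

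$$\Psi_k-\Psi_{k+1}=\tfrac i2\epsilon_k(H_0-E_{\rm f}-i\epsilon_k)^{-1}\Psi_{k+1}.$$

Split $\Psi_{k+1}$ at $\varrho=R_{k+1}=T_{k+1}^\beta$, with $\max(\gamma,0)<\beta<1/d$. Use Eq. (9) for the inner part. For the outer part use Markov's inequality and the bound $1/\epsilon_k$ on the resolvent. This gives

$$\|\Psi_k-\Psi_{k+1}\|\le\delta_k\|\Psi_{k+1}\|,\qquad\delta_k=O\Big(\frac{\sqrt{\epsilon_k}}{w(R_{k+1})}+T_k^{-p(\beta-\gamma)/2}\Big).$$

Since $\sum_k\delta_k<\infty$, the norms $\|\Psi_k\|$ are bounded and the sequence is Cauchy. The norms increase with $k$, so the limit is nonzero. Their boundedness is the condition of Simon and Wolff [21]. ∎
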